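# Twistor-like superparticles in ten dimensions with finitely reducible symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct worldline superfield actions for the massless N=1 superparticle in D=10 and D=6. They have manifest target-space supersymmetry and all n=D−2 local worldline supersymmetries, and they have no infinitely reducible gauge symmetry. The superfields live on a harmonic superspace whose harmonics are null vectors of SO(n). We find the complete gauge freedom and prove that it is irreducible in D=6 and reducible of the fourth stage in D=10. One of the actions contains only a supertwistor and its conjugate, and reduces to the Ferber–Shirafuji action. This extends to ten dimensions the programme that Bandos, Nurmagambetov, Sorokin and Volkov carried out in D=3, 4 and 6.

## 1. Introduction

The twistor-like, or superembedding, approach [1] trades the κ-symmetry of the Brink–Schwarz superparticle [2] for $n=D-2$ local supersymmetries of a worldline superspace $(\tau,\eta_q)$, with covariant derivatives $D_q=\partial/\partial\eta_q+i\eta_q\partial_\tau$. For any derivation $\delta$ we write $\Pi^m(\delta)=\delta X^m-i\,\delta\Theta\gamma^m\Theta$. The basic equation is the geometrodynamical condition

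$$\Pi^m_q\equiv\Pi^m(D_q)=0. \tag{1}$$

In D=10 it follows from the action of Galperin and Sokatchev [3], whose multiplier has a gauge symmetry of its own:

$$S_{GS}=\int d\tau\, d^n\eta\,P_{mq}\Pi^m_q,\qquad \delta P_{mq}=D_p(\Xi_{qpr}\gamma_mD_r\Theta). \tag{2}$$

The symmetric traceless parameter $\Xi_{qpr}$ is defined up to the divergence of a tensor of the next rank, and this repeats without end. Thus infinite reducibility, which the approach was meant to remove, reappears.

Bandos, Nurmagambetov, Sorokin and Volkov [4] avoided (2) in D=3, 4 and 6 by constructing superfield versions of the Ferber–Shirafuji action [5]. In D=4 and 6 they used the double analyticity of Delduc and Sokatchev [6]. They left open the case D=10, and also the complete supertwistor form in D=6.

To our knowledge, (2) has remained the only known worldline superfield action in D=10 with all eight supersymmetries manifest (see [7] and the reviews [8]). Other formulations give up part of this structure. Lorentz-harmonic actions [9] are irreducible, but are written in components. The generalized action [10] is integrated over a bosonic line. The models of [11] keep only two of the eight supersymmetries manifest. The pure spinor supertwistors of Berkovits [12] have a component action [13], whose covariant constraints are again infinitely reducible.

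Here we give D=10 actions with eight local worldline supersymmetries whose reducibility is finite, which is the case covered by the Batalin–Vilkovisky method [14]. The idea is as follows. Symmetric traceless tensors are polynomials in a null vector $u_q$, and the tower in (2) comes from the operator $u_qD_q$, which raises the degree without bound. We impose the condition involving $u_qD_q$ kinematically, and let the action impose holomorphy in $u$ instead. The gauge parameters then form a Dolbeault complex, which is finite.

Several ingredients are known. We use harmonic superspace [15] in its Cauchy–Riemann form [16], pure spinor superspace [17], and the supertwistors of [12]. The quadric $u\cdot u=0$ has been used for on-shell D=10 superfields [18] and for worldline multiplets [19]. The light-cone solution of (1) is due to [3]. The actions (14) and (30) and the analysis of their gauge structure are new.

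Throughout, $\tau$ runs over an open interval and component fields take values in a finite Grassmann algebra. The word "non-zero" refers to the body. As in [3], we consider solutions with non-zero momentum.

We call a set of gauge transformations *complete* if, at every solution, each solution of the linearized equations with compact support in $\tau$ is such a transformation with compactly supported parameters. The set is *reducible of stage* $L$ if, at every solution, the chain of relations among the parameters is exact and ends after $L$ steps.

## 2. Worldline harmonic superspace and pure spinors

Let D=6 or 10, $n=D-2$ and $d=n-2$. The harmonics parametrize the compact complex $d$-dimensional quadric

$$\mathcal G=\{u\cdot u=0\}\subset\mathbb{CP}^{n-1}.$$

A harmonic superfield of weight $w$ is a smooth function of $(\tau,\eta,u,\bar u)$ of degree $w$ in $u$ and degree zero in $\bar u$, that is, a section of $\mathcal O(w)$. We write $F(w)=F\otimes\mathcal O(w)$. Differential forms on $\mathcal G$ are taken to commute with Grassmann variables. The Dolbeault operator $\bar\partial$ of $\mathcal G$ commutes with

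$$Q=u_qD_q,\qquad Q^2=0. \tag{3}$$

A superfield is *analytic* if $Q$ annihilates it, and *holomorphic* if $\bar\partial$ does.

Holomorphic superfields of weight 0 are independent of $u$, and those of weight 1 have the form $u_qa_q$. The latter are analytic exactly when $D_qa_p+D_pa_q\propto\delta_{qp}$. In that case $a_q$ defines a closed super one-form, so $a_q=D_qA$ with $A$ unique up to a constant.

Define

$$K=\frac{\bar u\cdot\eta}{\bar u\cdot u},\qquad \omega=\bar\partial K,\qquad \tau_A=\tau-iK\,(u\cdot\eta). \tag{4}$$

Then $QK=1$, while $\omega$ and $\tau_A$ are analytic. Let $U$ be the bundle of vectors $v$ with $v\cdot u=0$. In the coordinates $(\tau_A,\,v\cdot\eta,\,K)$ we have $Q=\partial/\partial K$. The component of order $\eta^r$ of an analytic superfield with values in $F$ is therefore an arbitrary $\tau_A$-dependent section of $F\otimes\wedge^rU$.

An analytic $(d,d)$-form $\mathcal L$ of weight 1 is integrated by

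$$\int_A\mathcal L=\int d\tau\,d^n\eta\int_{\mathcal G}K\mathcal L. \tag{5}$$

The full superspace integral of an analytic superfield vanishes, since $f=Q(Kf)$. Hence (5) is the same for every $K$ with $QK=1$, and is supersymmetric. For the same reason $\bar\partial$ can be integrated by parts. The integral selects the component in $\wedge^{n-1}U=\mathcal O(-1)$, so it pairs the components of analytic superfields non-degenerately.

Reality is defined, as in [15], by complex conjugation combined with the antipodal map $u\leftrightarrow\bar u$. This operation preserves weight and analyticity and commutes with $\bar\partial$.

**Local worldline supersymmetry.** A superconformal map $(\tau,\eta)\to(\tau',\eta')$ obeys $D_q\tau'=iD_q\eta'\cdot\eta'$, and the matrix $D_q\eta'_p$ is orthogonal up to a factor. We extend the map to the harmonics by

$$u'_p=Q\eta'_p,\qquad \bar u'_p=\bar u_qR_{qp}(\tau_A),\qquad R_{qp}(\tau)=D_q\eta'_p\big|_{\eta=0}. \tag{6}$$

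We have $Q\tau'=iu'\cdot\eta'$, $Q\eta'=u'$ and $Qu'=Q\bar u'=0$, so $Q$ is invariant. The functions $\tau',\eta',u'$ do not depend on $\bar u$, so $\bar\partial$ is invariant too. On superfields independent of $u$, the infinitesimal transformation is $\Phi\partial_\tau-\frac i2D_q\Phi\,D_q$, with an unconstrained parameter $\Phi(\tau,\eta)$.

**Pure spinors.** Let $V$ and $\mathcal S$ be the complexified spaces of vectors and of $2n$-component spinors, and write $\hat v=v_m\gamma^m$. The real symmetric matrices $\gamma^m$ obey

$$\gamma_{m(\alpha\beta}\gamma^m_{\gamma)\delta}=0. \tag{7}$$

The non-zero solutions of $\Lambda\gamma^m\Lambda=0$ form a smooth homogeneous manifold, of dimension 11 in D=10 and 5 in D=6. We use it as the target of a sigma model. No multiplier is introduced for purity, and a variable conjugate to $\Lambda$ is a cotangent vector. We need the spaces

$$T=\{s\in\mathcal S:\ \Lambda\gamma^ms=0\},\qquad N=\{\Lambda\gamma^ms:\ s\in\mathcal S\}\subset V. \tag{8}$$

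The first is the tangent space at $\Lambda$. The second is totally null and has dimension $D/2$, so $\hat v\Lambda=0$ exactly when $v\in N$.

In a light-cone basis $s=(s_+,s_-)$, and

$$
\begin{gathered}
s\gamma^+s'=s_+\!\cdot s'_+,\qquad s\gamma^-s'=s_-\!\cdot s'_-,\qquad s\gamma^\perp s'=\sigma(s_+)s'_-+\sigma(s'_+)s_-,\\
v\cdot w=v^\perp\!\cdot w^\perp-2(v^+w^-+v^-w^+).
\end{gathered} \tag{9}
$$

Here $\sigma(a)=a_q\sigma_q$, and the real $n\times n$ matrices $\sigma_q$ obey $\sigma_q^T\sigma_p+\sigma_p^T\sigma_q=2\delta_{qp}$.

A real holomorphic pure spinor of weight 1 has the form

$$\Lambda=u_q\lambda_q,\qquad \lambda_q\gamma^m\lambda_p=\delta_{qp}k^m, \tag{10}$$

with real $\lambda_q$. The vector $k$ is non-zero, and (7) gives $k^2=0$ and $\hat k\lambda_q=0$. At each $\tau$ there is therefore an *adapted frame*, in which $k^+=1$ is the only component of $k$ and the $\lambda_q$ are the orthonormal basis of the spinors $(s_+,0)$.

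Let $\Sigma$ and $\Sigma'$ be the cokernels of $\sigma(u)$ and $\sigma(u)^T$, viewed as maps $\mathcal O(-1)^n\to\mathcal O^n$. On $\mathcal G$ the Clifford relations give $\ker\sigma(u)=\operatorname{im}\sigma(u)^T$ and $\ker\sigma(u)^T=\operatorname{im}\sigma(u)$. Using (9) in the adapted frame, we find that for the body of (10)

$$T\cong U\oplus\Sigma(-1),\qquad N\cong\mathcal O\oplus\Sigma'(-1),\qquad V/N\cong\mathcal O\oplus\Sigma. \tag{11}$$

The summand $\mathcal O$ of $N$ is spanned by $k$. The projection $V/N\to\mathcal O$ is $v\mapsto k\cdot v$.

## 3. D=10 and D=6 superparticles with n=D−2 supersymmetry on the worldline

Let $Z=(X^m,\Theta^\alpha)$ be real harmonic superfields of weight 0, subject to

$$\Pi^m(Q)=0,\qquad \Lambda\equiv Q\Theta\ne0. \tag{12}$$

This kinematical condition plays the role of double analyticity. Applying $Q$ to it gives $\Lambda\gamma^m\Lambda=0$, and its general solution is

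$$\Theta=\Theta_A+K\Lambda,\qquad X^m=X^m_A+iK\,\Lambda\gamma^m\Theta_A. \tag{13}$$

Here $X_A$ and $\Theta_A$ are arbitrary analytic superfields, and $\Lambda$ is an arbitrary analytic pure spinor of weight 1.

Let $C^j$ be the space of $(0,j)$-forms with values in the variations of $Z$ that preserve (12). Let $C_j$ be the space of analytic $(d,d-j)$-forms with values in the dual of $(\delta X_A,\delta\Theta_A,\delta\Lambda)$, with one additional unit of weight. The integral (5) gives a non-degenerate pairing $\langle\ ,\ \rangle$ of $C_j$ with the compactly supported elements of $C^j$.

Since $\bar\partial$ commutes with $Q$, we have $\bar\partial Z\in C^1$. Our first action is $S=\langle B,\bar\partial Z\rangle$, with $B=(P_m,P_\alpha,W_\alpha)\in C_1$. Explicitly,

$$S=\int_A\Big[P_m\wedge(\bar\partial X_A^m+i\omega\,\Lambda\gamma^m\Theta_A)+P_\alpha\wedge(\bar\partial\Theta_A^\alpha+\omega\Lambda^\alpha)+W_\alpha\wedge\bar\partial\Lambda^\alpha\Big]. \tag{14}$$

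The parity and reality of $B$ are those that make $S$ even and real.

The super-Poincaré group and the maps (6) preserve (12) and commute with $\bar\partial$. They are therefore off-shell symmetries of (14), with $B$ transforming as the dual of $\bar\partial Z$.

Denote the three one-forms multiplying $B$ in (14) by $E^m$, $E_\Theta$ and $E_\Lambda$. They satisfy identically

$$\bar\partial E_\Lambda=0,\qquad \bar\partial E_\Theta=-\omega\wedge E_\Lambda,\qquad \bar\partial E^m=-i\omega\wedge(E_\Lambda\gamma^m\Theta_A+\Lambda\gamma^mE_\Theta).$$

The action thus has a further gauge symmetry, with parameter $\epsilon=(a_m,b_\alpha,c_\alpha)\in C_2$:

$$
\begin{aligned}
\delta P_m&=\bar\partial a_m,\\
\delta P_\alpha&=\bar\partial b_\alpha-ia_m\wedge\omega\,(\gamma^m\Lambda)_\alpha,\\
\delta W_\alpha&=\bar\partial c_\alpha-b_\alpha\wedge\omega-ia_m\wedge\omega\,(\gamma^m\Theta_A)_\alpha.
\end{aligned} \tag{15}
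$$

A different spinor representative $c_\alpha$ of the same cotangent vector changes (15) only by terms proportional to $E_\Lambda$, which vanish on the mass shell.

When $Z$ is holomorphic, $(C^\bullet,\bar\partial)$ is a complex. We denote the transposed differential by $\bar\partial$ as well, absorbing signs. Then (15) reads $\delta B=\bar\partial\epsilon$, and its parameters belong to the finite chain

$$0\to C_d\xrightarrow{\ \bar\partial\ }C_{d-1}\to\dots\to C_2\xrightarrow{\ \bar\partial\ }C_1. \tag{16}$$

The equations of motion are

$$\bar\partial Z=0,\qquad \bar\partial B=0. \tag{17}$$

The first says that $X$ and $\Theta$ do not depend on $u$. Then (12) is precisely the geometrodynamical condition (1), and (10) holds with $\lambda_q=D_q\Theta$ and $k^m=\Pi^m(\partial_\tau)$.

It remains to show that $B$ carries only the momentum, that (16) is exact, and that there is no further gauge freedom.

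## 4. Solution of the equations of motion

**Cohomology on the quadric.** The group $H^i(\mathcal O(w))$ vanishes for $0<i<d$, for $i=0$ and $w<0$, and for $i=d$ and $w>-d$. Serre duality identifies $H^d(\mathcal O(-d-w))$ with the dual of $H^0(\mathcal O(w))$.

On $\mathbb{CP}^{d+1}$ there is an exact sequence $0\to\mathcal O(w-1)^n\to\mathcal O(w)^n\to\Sigma(w)\to0$. It shows that $H^i(\Sigma(w))$ vanishes for $0<i<d$, for $i=0$ and $w<0$, and for $i=d$ and $w\ge-d$. The same holds for $\Sigma'$.

On $\mathcal G$ there is an exact sequence $0\to U\to\mathcal O^n\to\mathcal O(1)\to0$, whose last map is bijective on global sections. So $U$ has no cohomology. Twisting the sequence gives $H^{i+j}(U(-j))=0$ for $i\ge1$ and $j\ge0$.

From (11) we obtain

$$H^i(T)=0\quad(i\ge0),\qquad H^i(N)=0\quad(i\ge1),\qquad H^0(N)=\mathbb C\,k. \tag{18}$$

For the components of analytic superfields we use the finite Koszul resolution given by contraction with $u$:

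$$\dots\to\wedge^{r+2}\mathbb C^n\otimes\mathcal O(-2)\to\wedge^{r+1}\mathbb C^n\otimes\mathcal O(-1)\to\wedge^rU\to0. \tag{19}$$

It shows that $H^i(F\otimes\wedge^rU)=0$ whenever $H^{i+j}(F(-1-j))=0$ for all $j\ge0$. By the preceding facts, this holds for $i\ge1$ if $F$ is $\mathcal O(1)$, $U(1)$, $\Sigma$ or $\Sigma'$. It holds for $i\ge2$ if $F=\mathcal O$.

For $F=\mathcal O$ and $i=1$, note that the terms resolving $\wedge^rU$ in (19) have cohomology only in degree $d$, starting with the twist $-d$. By Serre duality, $H^1(\wedge^rU)$ is then dual to the space of $\alpha\in\wedge^{r+d}\mathbb C^n$ with $u\wedge\alpha=0$ for all $u$. This space is zero unless $r+d=n$, when it is one-dimensional. Thus, for $i\ge1$,

$$
\begin{gathered}
H^i(F\otimes\wedge^rU)=0\qquad\text{for }F=\mathcal O(1),\ U(1),\ \Sigma,\ \Sigma',\\
H^i(\wedge^rU)=0\qquad\text{except for}\quad H^1(\wedge^2U)=\mathbb C.
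\end{gathered} \tag{20}
$$

The exceptional class is represented by $\bar\partial\tau_A=-i\omega\,(u\cdot\eta)$. Indeed, suppose that this form were $\bar\partial\beta$ for a section $\beta$ of $\wedge^2U$. Then $\tau_A-\beta$ would be holomorphic and analytic, hence annihilated by every $D_q$, hence constant. This is impossible, since it equals $\tau$ at $\eta=0$.

**The linearized complex.** Fix a holomorphic $Z$. Describe a variation by $v^m=\Pi^m(\delta)$ and $s=\delta\Theta$. The linearization of (12) is

$$Qv^m=2i\,\Lambda\gamma^ms. \tag{21}$$

The subspaces $\{v=0\}\subset\{v\in N\}$ are preserved by $\bar\partial$. The three successive quotients of this filtration are:

- general superfields with values in $T$;
- general superfields with values in $N$;
- analytic superfields with values in $V/N$.

By (11), (18) and (20), the bundles of their components have exactly one cohomology class of positive degree. It is $\bar\partial\tau_A$ in the summand $\mathcal O$ of $V/N$.

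Choose a constant vector $\xi$ with $k\cdot\xi\ne0$ for all $\tau$; any timelike vector will do. We use the same letter for the translation of $Z$ along $\xi$. For a function $f(\tau)$ put

$$Jf=f(\tau_A)\,\bar\partial\tau_A\;\xi\ \in C^1.$$

This form is closed.

**Lemma.** *There are operators $h:C^j\to C^{j-1}$ and $\pi:C^1\to\{\text{functions of }\tau\}$, which are differential operators in $\tau$, such that*

$$
\begin{aligned}
1&=\bar\partial h+h\bar\partial&&\text{on }C^j,\quad j\ge2,\\
1&=J\pi+\bar\partial h+h\bar\partial&&\text{on }C^1,\qquad \pi J=1.
\end{aligned} \tag{22}
$$

*Proof.* Split the filtration, using a smooth complement of $N$ and a smooth right inverse of $\Lambda\gamma^m$ in (21). Identify $T$, $N$ and $V/N$ with their bodies by projection, and expand in components. Then $\bar\partial=\bar\partial_0+\Delta$, where $\bar\partial_0$ is the Dolbeault operator of the component bundles.

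The remainder $\Delta$ is differential in $\tau$. Each of its terms either maps into a smaller subspace of the filtration, or stays in one quotient and raises the degree in $\eta$ and the Grassmann parameters.

Hodge theory on $\mathcal G$ gives $1-\iota_0\pi_0=\bar\partial_0h_0+h_0\bar\partial_0$, where $\pi_0$ projects onto harmonic forms and $\iota_0$ includes them. These operators are smooth in $\tau$, because the cohomology has constant dimension [20]. Since $\Delta h_0$ and $h_0\Delta$ are nilpotent, the operators

$$h_1=h_0(1+\Delta h_0)^{-1},\qquad \pi_1=\pi_0(1+\Delta h_0)^{-1},\qquad \iota_1=(1+h_0\Delta)^{-1}\iota_0$$

are finite sums. The perturbation lemma [21] states that $\iota_1$ and $\pi_1$ are chain maps for an induced differential on harmonic forms, that $\pi_1\iota_1=1$, and that

$$1-\iota_1\pi_1=\bar\partial h_1+h_1\bar\partial.$$

There are no harmonic forms of degree $j\ge2$. This gives the first line of (22), with $h=h_1$.

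In degree 1 the harmonic forms amount to one function of $\tau$. When the Grassmann parameters vanish, $m=\pi_1J$ equals $\pi_0J$, because $\Delta h_0$ moves $Jf$ past the only level that $\pi_0$ detects. It is then multiplication by a non-zero multiple of $k\cdot\xi$. In general $m$ differs from this by a nilpotent operator, so it has a differential inverse.

Since $\bar\partial J=0$, we have $J=\iota_1m+\bar\partial h_1J$. Eliminating $\iota_1$ gives the second line of (22), with $\pi=m^{-1}\pi_1$ and $h=h_1-h_1J\pi$ on $C^1$. Averaging $h$ and $\pi$ with their conjugates makes them real and preserves (22). ∎

**Reduction to components.** The transpose of the first line of (22) shows that (16) is exact at $C_2,\dots,C_d$, with or without compact support.

Define $p(\tau)$ by $\langle B,Jf\rangle=\int d\tau\,pf$. This is the Noether charge of the translation $\xi$, and it is invariant under (15). If $\bar\partial B=0$, then $p$ is the constant $\langle B,\bar\partial g\;\xi\rangle$, where $g$ is any analytic superfield equal to 0 in the past and to 1 in the future. So $p$ is invariant under (6) as well. The transpose of the second line of (22) gives

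$$\bar\partial B=0\quad\Longrightarrow\quad B=\pi^Tp+\bar\partial\epsilon, \tag{23}$$

where $\epsilon$ is obtained from $B$ by an operator local in $\tau$.

To find which $p$ occur, translate an arbitrary holomorphic configuration by $g(\tau_A)\xi$, with $g$ an arbitrary function. We call the result a *reduced configuration*. These are exactly the configurations with

$$\bar\partial Z=JC,\qquad C=\dot g. \tag{24}$$

On them the action is

$$S_{red}=\int d\tau\;p\,C. \tag{25}$$

A variation $\zeta$ of a holomorphic $Z$ is tangent to the reduced configurations when $\bar\partial\zeta=J\,\delta C$.

If $\bar\partial B=0$, then $\int p\,\delta C=\langle B,\bar\partial\zeta\rangle=0$ for every such $\zeta$ of compact support. So (25) is stationary.

Conversely, let (25) be stationary and put $B=\pi^Tp$. Its charge is $p$, since $\pi J=1$. For any compactly supported $\zeta\in C^0$, (22) shows that $\zeta-h\bar\partial\zeta$ is tangent to the reduced configurations, with $\delta C=\pi\bar\partial\zeta$. Hence $\langle B,\bar\partial\zeta\rangle=\int p\,\delta C=0$, that is, $\bar\partial B=0$.

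*The solutions of (17) modulo (15) are therefore exactly the stationary points of (25).*

**Light-cone gauge.** The direction of $k(\tau)$ traces a smooth curve in the celestial sphere $S^n$, so it misses some point. We can thus choose a constant Lorentz frame with $k^+>0$ for all $\tau$. Let $\xi$ be the translation of $X^-$.

The equation $\Pi_q^+=0$ says that $(\tau,\eta)\to(X^+,\Theta_+)$ is a superconformal map. We use (6) to set $X^+=\tau$ and $\Theta_+=\eta$, which fixes this symmetry completely. With $Y=X^\perp+i\sigma(\eta)\Theta_-$, the equation $\Pi_q^\perp=0$ and its consequence read

$$D_qY=2i\sigma_q\Theta_-,\qquad D_q\Theta_-=\tfrac12\sigma_q^T\dot Y. \tag{26}$$

These relations realize $\{D_q,D_p\}=2i\delta_{qp}\partial_\tau$ identically. They determine $Y$ and $\Theta_-$ from arbitrary leading components $y(\tau)$ and $\theta(\tau)$.

The last equation is $D_qX^-=iD_q\Theta_-\!\cdot\Theta_-$. It is integrable, because $D_q\Theta_-\!\cdot D_p\Theta_-=\frac14\dot Y^2\delta_{qp}$. It determines $X^-$ up to a constant, and its leading component obeys $\dot x^--i\dot\theta\cdot\theta=\frac14\dot y^2$.

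After the translation by $g(\tau_A)\xi$, the function $x^-(\tau)$ becomes arbitrary, and

$$S_{red}=\int d\tau\;p\left(\dot x^--i\dot\theta\cdot\theta-\tfrac14\dot y^2\right). \tag{27}$$

No equation is lost in this gauge. Indeed, subtract from a compactly supported variation the superconformal one with $\Phi=v^+$. This leaves $\delta C$ unchanged and makes $v^+=0$, and then $s_+=0$ by (21).

The action (27) is the Brink–Schwarz action $\int d\tau\,\Pi(\partial_\tau)^2/2e$ in the gauge $x^+=\tau$, $\theta_+=0$, with $p=-2/e$. For $p\ne0$ its equations are $\dot p=0$, $\ddot y=0$, $\dot\theta=0$ and $\dot x^-=\frac14\dot y^2$.

**Completeness.** Take a compactly supported solution of the linearized equations, and subtract the superconformal transformation with $\Phi=v^+$. The remaining $\delta p,\delta y,\delta\theta,\delta x^-$ solve the linearization of the ordinary differential equations just listed. They have compact support, so they vanish. Then $\delta Z=0$, and (23) gives $\delta B=\bar\partial\epsilon$ with compactly supported $\epsilon$.

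If a pair $(\Phi,\epsilon)$ acts trivially, then $v^m=\Phi k^m=0$. Hence $\Phi=0$ and $\bar\partial\epsilon=0$. All relations among the parameters are thus those of the exact chain (16), which has $d-2=D-6$ steps above $C_2$. We have proved:

**Theorem 1.** *For D=6 and D=10, the action (14) is invariant under the N=1 super-Poincaré group and under n=D−2 local worldline supersymmetry. It is classically equivalent to the massless Brink–Schwarz superparticle. The transformations (6) and (15) form a complete set of gauge symmetries, with unconstrained ordinary and analytic superfield parameters respectively. This set is irreducible for D=6 and reducible of stage four for D=10.*

## 5. The supertwistor action in D=10 and D=6

We now construct an action that contains twistor variables only. Following [12], define a supertwistor $\mathcal Z=(\Lambda,\Upsilon^m,M)$, with $\Lambda$ pure, by the incidence relations

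$$\Upsilon^m=\Lambda\gamma^m\Theta,\qquad M=\hat X\Lambda-i\hat\Upsilon\Theta. \tag{28}$$

At fixed $\Lambda$, the identity (7) gives

$$\delta\Upsilon^m=\Lambda\gamma^m\delta\Theta,\qquad \delta M=\hat\Pi(\delta)\Lambda-2i\,\delta\hat\Upsilon\,\Theta. \tag{29}$$

So $\Upsilon$ ranges over $N$, and at fixed $\Lambda$ and $\Upsilon$ the spinor $M$ ranges over an affine space modelled on $V/N$. The supertwistors form a smooth supermanifold, of dimension $(16|5)$ in D=10 and $(8|3)$ in D=6. Supertranslations act on it linearly:

$$\delta\Lambda=0,\qquad \delta\Upsilon^m=\Lambda\gamma^m\varepsilon,\qquad \delta M=\hat a\Lambda-2i\hat\Upsilon\varepsilon.$$

Let $\mathcal Z$ be an arbitrary real analytic superfield of weight 1 with values in this supermanifold. Define $C^j$ and $C_j$ from its variations as before, and let $B=(\tilde M,\tilde\Upsilon_m,\tilde\Lambda)\in C_1$ be the conjugate supertwistor. The action is

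$$S_T=\int_A\Big(\tilde\Lambda^\alpha\wedge\bar\partial M_\alpha+\tilde M_\alpha\wedge\bar\partial\Lambda^\alpha+\tilde\Upsilon_m\wedge\bar\partial\Upsilon^m\Big). \tag{30}$$

It is invariant under the super-Poincaré group, under (6), and under $\delta B=\bar\partial\epsilon$. Its momentum current has the Cartan–Penrose form $\tilde\Lambda\gamma_m\Lambda$. The equations of motion are $\bar\partial\mathcal Z=0$ and $\bar\partial B=0$.

At a holomorphic $\mathcal Z$, filter the variations by $\{\delta\Lambda=\delta\Upsilon=0\}\subset\{\delta\Lambda=0\}$. The quotients are analytic superfields with values in

$$V/N\cong\mathcal O\oplus\Sigma,\qquad N(1)\cong\mathcal O(1)\oplus\Sigma',\qquad T(1)\cong U(1)\oplus\Sigma.$$

By (20) there is again exactly one class of positive degree, and it is the same one. The Lemma, the exactness of (16) and the reduction to (25) therefore hold with the same proofs. We take $\xi$ timelike.

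**Holomorphic supertwistors.** The spinor $\Lambda$ has the form (10). The statements (18) extend to a superfield $\Lambda$, order by order in the nilpotent variables. We apply them to the sequences

$$0\to T\to\mathcal S\to N(1)\to0,\qquad 0\to N\to V\to V/N\to0.$$

They show that a holomorphic $\mathcal Z$ has the form (28) with $X$ and $\Theta$ independent of $u$. The superfield $\Theta$ is unique, and $X$ is unique up to $X\to X+b(\tau,\eta)\,k$.

By (29), the analyticity of $\mathcal Z$ means

$$Q\Lambda=0,\qquad \Lambda\gamma^mQ\Theta=0,\qquad \hat\Pi(Q)\Lambda=0. \tag{31}$$

These are the counterparts of the D=3 equations $D\Lambda^\alpha=0$, $\Lambda_\alpha D\Theta^\alpha=0$ and $\Pi^{\alpha\beta}\Lambda_\beta=0$ of [4].

The first equation gives $D_q\lambda_p+D_p\lambda_q=2i\delta_{qp}\chi$ for an odd spinor $\chi$. Hence $D_qk^m=2i\lambda_q\gamma^m\chi$. In the adapted frame, the second equation gives $D_q\Theta_-=\sigma_q^Tf$ for an even transverse vector $f$. The third says that $\Pi(Q)$ is a holomorphic section of $N(1)$, so $\Pi^m_q=\lambda_q\gamma^m\rho$ for a unique odd spinor $\rho$.

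In particular $k\cdot\Pi_q=0$. We apply $D_q$ to this equation, with no sum over $q$, and use

$$D_q\Pi_q^m=i\,\Pi^m(\partial_\tau)-iD_q\Theta\gamma^mD_q\Theta,\qquad 2(\lambda_q\gamma_m\chi)(\lambda_q\gamma^m\rho)=-\chi\hat k\rho,$$

where the second relation follows from (7). In the adapted frame the result is

$$k\cdot\Pi(\partial_\tau)+2\chi_-\!\cdot\rho_-+2f^2=0. \tag{32}$$

**The component action.** Translate by $g(\tau_A)\xi$, and put $x=X|_{\eta=0}+g\xi$ and $\theta=\Theta|_{\eta=0}$. The left-hand side of (32), evaluated on these components, becomes $(k\cdot\xi)\dot g$. With $\mu=p/(k\cdot\xi)$, the action (25) is

$$S_{red}=\int d\tau\;\mu\left[k_m(\dot x^m-i\dot\theta\gamma^m\theta)+2\chi_-\!\cdot\rho_-+2f^2\right], \tag{33}$$

where all fields are taken at $\eta=0$.

We must check that these components can be varied independently. In this model neither $h_0$ nor $\Delta$ lowers the degree in $\eta$, and $J$ is of order $\eta^2$. Hence, if $\bar\partial\zeta=O(\eta^{r+1})$ with $r=0$ or 1, the admissible variation $\zeta-h\bar\partial\zeta$ agrees with $\zeta$ through order $\eta^r$.

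For $r=0$ this supplies arbitrary variations of $x$, of $\theta$, and of $\lambda_q$ subject to (10). For $r=1$ we insert into (28), in the adapted frame,

$$\delta\Lambda_-=i\sigma(u)^T\sigma(\eta)\,\psi_1,\qquad \delta\Theta_-=\sigma(\eta)^T\varphi,\qquad \Pi^\perp(\delta)=\sigma(\eta)\,\psi_2. \tag{34}$$

To first order in $\eta$ these variations are holomorphic. They are also analytic and preserve purity, because $\sigma(u)^T\sigma(u)=\sigma(u)\sigma(u)^T=0$. They leave $x,\theta,\lambda_q$ fixed, and shift $\chi_-,f,\rho_-$ by the arbitrary functions $\psi_1,\varphi,\psi_2$.

Since $\mu\ne0$, the fields $\chi_-$, $\rho_-$ and $f$ are auxiliary and vanish. What remains is the Ferber–Shirafuji action

$$S=\frac1n\int d\tau\;\mu\,\lambda_q\gamma_m\lambda_q\,(\dot x^m-i\dot\theta\gamma^m\theta). \tag{35}$$

The momentum $\mu k_m$ is an arbitrary non-zero null vector. So (35) is the first-order Brink–Schwarz action with the mass-shell constraint solved.

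**General solution and gauge freedom.** Rigid worldline supersymmetry maps solutions to solutions. Therefore $\hat k\chi$, $\hat k\rho$ and $\hat kD_q\Theta$ vanish as superfields, and not only at $\eta=0$.

It follows that $D_qk\propto k$, so the direction of $k$ is constant. Choose a constant frame in which only $k^+$ is non-zero. Then $\Theta_-$ is constant, and we remove it by a supertranslation. Now $\Pi_q^\perp=\Pi_q^-=0$ makes $X^\perp$ and $X^-$ constant, and we remove them too.

The surviving components $\Lambda_+$ and $\Upsilon^+$ are holomorphic and analytic of weight 1, so they have potentials. Up to a rigid super-Poincaré transformation, every solution is thus

$$\Lambda=(Q\eta',0),\qquad \Upsilon^+=iQ\Phi',\qquad \Upsilon^\perp=\Upsilon^-=M=0,\qquad B=\pi^Tp+\bar\partial\epsilon. \tag{36}$$

Here $p$ is constant and $\Phi'(\tau,\eta)$ is unconstrained. By (10), $\eta'$ is the odd part of a superconformal map. Conversely, every configuration (36) makes (33) stationary. The arbitrariness of $\Phi'$ is the analogue of the superfield κ-symmetry of [4].

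A compactly supported linearized solution cannot change $p$ or the constants removed above. It is therefore a variation of $\epsilon$, $\Lambda_+$ and $\Upsilon^+$. The variations of the last two are holomorphic analytic superfields with values in $U(1)$ and $\mathcal O(1)$. By (20), the corresponding complexes have no harmonic forms of positive degree. The map $\iota_1$ in the proof of the Lemma then parametrizes these variations bijectively by finitely many arbitrary functions of $\tau$. They add no relation to (16), and we arrive at:

**Theorem 2.** *For D=6 and D=10, the supertwistor action (30) has N=1 target-space supersymmetry and n=D−2 local worldline supersymmetry. It is classically equivalent to the Ferber–Shirafuji action (35). On the mass shell its complete gauge freedom consists of the irreducible variations of $\Lambda_+$ and $\Upsilon^+$ in (36), together with $\delta B=\bar\partial\epsilon$. The latter is irreducible for D=6 and reducible of stage four for D=10.*

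## 6. Conclusion

Manifest Lorentz invariance and eight local worldline supersymmetries do not force infinite reducibility on the D=10 superparticle. The action (14) yields the geometrodynamical condition with a complete set of gauge symmetries whose reducibility ends after four steps. The action (30) is a superfield Ferber–Shirafuji action in complete supertwistor form. It covers the two superparticle cases left open in [4], D=10 and the supertwistor form in D=6.

The result has limits. In D=10 the symmetry is finitely reducible but not irreducible, and we do not know whether another harmonic space would lower the stage. As in the D=6 actions of [4, 6], there are infinitely many auxiliary component fields. The additional κ-type freedom of (30) has been identified only on the mass shell, whereas all gauge symmetries of (14) are given off shell. Our analysis is classical, and we have not treated quantization or superstrings.
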